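\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{\Large Null controllability and minimal control time for a Stokes flow coupled to an undamped plate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the null controllability of a fluid-structure system in which a Stokes flow fills a smooth cavity in two or three dimensions, and a flat part of the wall is a clamped Euler--Bernoulli plate. The plate is neither damped nor controlled. The only control is a body force on an arbitrary nonempty open subset of the fluid. Our main result is that every finite energy state can be driven exactly to rest, provided the control time is large enough. This proviso cannot be dropped: in a cavity of revolution, the minimal time is at least a constant times the distance from the control region to the plate, and this order is sharp. Structural damping of any order between one and two, order one excluded, makes the minimal time zero. The proofs are carried out in the frequency domain, where a Stokes lifting of plate functions removes the pressure from the plate equation.
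\end{abstract}

\section{Introduction}

\subsection{The controlled model: functional setting, main results}

This paper asks whether an undamped elastic wall can be brought exactly to rest by acting on a small part of the viscous fluid behind it. The model is the Stokes--plate system of \cite{CR,AC,AB}, without rotational inertia.

Let $\cO\subset\R^n$, $n\in\{2,3\}$, be a bounded connected open set of class $C^\infty$. The plate occupies a smooth domain $\Omega$ of the hyperplane $\{x_n=0\}$. We assume that $\Omega\subset\partial\cO$ and that the outer normal $\nu$ equals $e_n$ on $\Omega$. The rigid wall is $S=\partial\cO\setminus\overline\Omega$. The control $f$ acts on a nonempty open set $\omega\subset\cO$:
\begin{subequations}\label{model}
\begin{align}
& w_{tt}+\Delta^2w+\gamma A_D^\alpha w_t=p|_\Omega &&\text{in }\Omega\times(0,T),\label{plate}\\
& w=0,\quad \nabla w=0 &&\text{on }\partial\Omega\times(0,T),\\
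& u_t-\Delta u+\nabla p=\mathbf 1_\omega f,\quad \dv u=0 &&\text{in }\cO\times(0,T),\\
& u=0\ \text{ on }S,\qquad u=w_t\,e_n\ \text{ on }\Omega .
\end{align}
\end{subequations}
Here $A_D=-\Delta$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$, $\gamma\ge0$ and $\frac12<\alpha\le1$. The case of main interest is $\gamma=0$. The usual structurally damped plate has $\gamma>0$ and $\alpha=1$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the complex $L^2$ product and norm on $\Omega$ or $\cO$, and $\|\cdot\|_E$ for the $L^2$ norm on a subset $E$. If $v$ is defined on $\Omega$, then $\tilde v$ is its extension by zero to $\partial\cO$. Set
\begin{align*}
V&=\{\phi\in H^2_0(\Omega):\ \textstyle\int_\Omega\phi=0\},\\
\bH&=\{[w,v,u]\in V\times L^2(\Omega)\times L^2(\cO)^n:\ \dv u=0,\ u\cdot\nu=\tilde v\},\\
\bV&=\{[\phi,\psi]\in V\times H^1(\cO)^n:\ \dv\psi=0,\ \psi|_{\partial\cO}=\tilde\phi\,e_n\}.
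\end{align*}
The energy space $\bH$ carries the norm $\|[w,v,u]\|_\bH^2=\|\Delta w\|^2+\|v\|^2+\|u\|^2$.

The generator is defined variationally. A state $Z=[w,v,u]\in V\times\bV$ belongs to $\cD(\cA)$, with $\cA Z=[v,\dot v,\dot u]\in\bH$, if
\begin{equation}\label{weak}
(\dot v,\phi)+(\dot u,\psi)+(\Delta w,\Delta\phi)+\gamma(A_D^\alpha v,\phi)+(\nabla u,\nabla\psi)=0
\quad\text{for all }[\phi,\psi]\in\bV .
\end{equation}
This determines $\cA Z$, because $V\times\bV$ is dense in $\bH$ (see Section~\ref{s:tools}). Taking $\phi=0$ gives a pressure with
\begin{equation}\label{pressure}
\dot u=\Delta u-\nabla p,\qquad \Delta p=0\quad\text{in }\cO .
\end{equation}
Its additive constant is fixed by \eqref{plate} and will play no role. For $\gamma=0$, well-posedness is known from \cite{CR,AC}. We record the form that we need.

\begin{lemma}[\textbf{Well-posedness}]\label{l:well}
The operator $\cA$ generates a contraction semigroup on $\bH$, and
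\begin{equation}\label{diss}
-\re(\cA Z,Z)_\bH=\|\nabla u\|^2+\gamma\|A_D^{\alpha/2}v\|^2 .
\end{equation}
Moreover $\cA^*=\cJ\cA\cJ$, where $\cJ[w,v,u]=[-w,v,u]$.
\end{lemma}

\begin{proof}
Identity \eqref{diss} is \eqref{weak} with $[\phi,\psi]=[v,u]$. Substituting $w=v+w^*$ turns $(I-\cA)Z=[w^*,v^*,u^*]$ into a coercive problem on $\bV$. Hence $\cA$ is maximal dissipative. By \eqref{weak} the form $(\cA Z,\cJ Z')_\bH$ is Hermitian on $\cD(\cA)$, so $\cJ\cA\cJ\subset\cA^*$. Both operators are maximal dissipative, so they coincide.
\end{proof}

System \eqref{model} reads $Z'=\cA Z+\mathcal Bf$, where $\mathcal B$ is the adjoint of the bounded map $[w,v,u]\mapsto u|_\omega$. It is \emph{null controllable in time $T$} if for each initial state in $\bH$ there is $f\in L^2(\omega\times(0,T))^n$ such that $[w,w_t,u](T)=0$. Let $T_*(\omega)\in[0,\infty]$ be the infimum of these times. Null controllability then holds for every $T>T_*(\omega)$. We put $\cO_d=\{x\in\cO:\dist(x,\partial\cO)>d\}$.

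\begin{theorem}[\textbf{Main result: null controllability}]\label{t:main}
Let $\omega\subset\cO$ be any nonempty open set.
\begin{itemize}
\item[(i)] If $\gamma=0$, then $T_*(\omega)<\infty$. In addition, $T_*(\cO_d)\le Cd$ for all small $d>0$, with $C$ depending only on $\cO$ and $\Omega$.
\item[(ii)] If $\gamma>0$, then $T_*(\omega)=0$.
\end{itemize}
\end{theorem}

Both equations in \eqref{model} have infinite speed of propagation. The waiting time in (i) is nevertheless real.

\begin{theorem}[\textbf{Positive minimal time}]\label{t:lower}
Let $\gamma=0$ and $n=3$. Suppose that $\cO$ is invariant under rotations about the $x_3$-axis and that $\Omega$ is a disc centred on this axis. Then there is $c>0$ such that
\[
T_*(\omega)\ge c\,\dist(\omega,\Omega)\qquad\text{for every nonempty open }\omega\subset\cO .
\]
In particular, $cd\le T_*(\cO_d)\le Cd$ for all small $d>0$.
\end{theorem}

\subsection{Background and further remarks}

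Approximate controllability of a Stokes flow coupled to an elastic boundary was studied by Lions and Zuazua \cite{LZ}. Raymond \cite{Ray} obtained feedback stabilization with a damped beam. Lequeurre \cite{Leq} proved null controllability when the beam is replaced by a finite dimensional approximation. Buffe and Takahashi \cite{BT1} proved it when the structure obeys a heat equation, and presented this as a first step towards the wave or plate equation.

The closest earlier result is \cite{BT2}. It gives null controllability of the Stokes--beam system, and local null controllability of the nonlinear system, in a two dimensional channel. There the beam is damped, and two controls are used, one in the fluid and one on the beam. Badra, Dard\'e and Zongo \cite{BDZ} track the dependence on the damping parameter in a two dimensional model where the heat equation replaces the Stokes system. Both works use Carleman estimates for the damped beam.

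To our knowledge, Theorem~\ref{t:main}(i) is the first null controllability result for a Stokes flow coupled to an undamped plate equation, and Theorem~\ref{t:lower} is the first example of a minimal time for such a system. For the damped linear system, part (ii) removes the control on the structure and allows clamped plates in general three dimensional cavities. We do not treat moving interfaces. We also do not decide whether $T_*$ is positive in cavities without symmetry, or for a clamped beam when $n=2$.

Our starting point is the method by which Avalos and Bucci \cite{AB} proved rational decay for the Kirchhoff plate. They pass to the static system at frequency $\beta$ and use the fluid gradient to control the plate in $H^{1/2}$. They remove the pressure by testing with the Stokes lifting of a plate function, and reach the energy norm by interpolation. We use this scheme twice. It gives the decay of the resolvent in Proposition~\ref{p:res}. One level of regularity higher, it shows that a solution of frequency $\beta$ cannot concentrate in a boundary layer much thinner than $|\beta|^{-1/2}$. Because of this second fact, an \emph{interior} Carleman estimate for $i\beta-\Delta$ suffices, and none is needed for the plate or at the interface.

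Several other ingredients have precedents. Gevrey smoothing for a two dimensional fluid with an undamped beam is due to Badra and Takahashi \cite{BaT}. Our weight is a modification of that of Fursikov and Imanuvilov \cite{FI}. The use of $\Delta u$ to eliminate a harmonic pressure appears in \cite{CG}. Series in the derivatives of a Gevrey cutoff are typical of the flatness method \cite{MRR}, and resolvent conditions for null controllability were studied in \cite{DM}.

The mechanism behind Theorem~\ref{t:lower} is the one found for the Grushin operator in \cite{BCG}. Informally, a plate wave of wave number $k$ decays like $e^{-ckt}$, while the flow that it induces at distance $d$ has size $e^{-kd}$. These balance at a time proportional to $d$.

\section{Spectral analysis}

Both theorems will be deduced from the classical duality between control and observation \cite[Theorem~2.44]{Cor}. Since $\cA^*=\cJ\cA\cJ$ and $\cJ$ does not change $u$, it takes the following form.

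\begin{theorem}[\cite{Cor}]\label{t:dual}
System \eqref{model} is null controllable in time $T$ if and only if there is $C$ such that, for all $X\in\bH$,
\begin{equation}\label{obs}
\|e^{T\cA}X\|_\bH^2\le C\int_0^T\|u(t)\|_\omega^2\,dt ,
\end{equation}
where $u(t)$ is the fluid component of $e^{t\cA}X$.
\end{theorem}

This section supplies the information on $\cA$ needed to prove or disprove \eqref{obs}.

\subsection{The Stokes lifting and a frequency splitting}\label{s:tools}

Put $|v|_s=\|\tilde v\|_{H^s(\partial\cO)}$, and let $\Lambda$ be the positive fourth root of the clamped bilaplacian on $L^2(\Omega)$. The spaces $\{v:\tilde v\in H^s(\partial\cO)\}$ form an interpolation scale through $L^2(\Omega)$, $H_0^1(\Omega)$ and $H^2_0(\Omega)$; see \cite[Chapter~1, \S11]{LM}. Hence, for $v\in H_0^2(\Omega)$,
\begin{equation}\label{scale}
\|A_D^{s/2}v\|\le C|v|_s\simeq\|\Lambda^sv\|\quad(0\le s\le2),\qquad
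\|A_D^{s/2}v\|\simeq|v|_s\quad(0\le s\le1).
\end{equation}

For $\phi\in V$ consider the Stokes problem
\[
-\Delta\psi+\nabla q=F,\quad \dv\psi=0\ \text{ in }\cO,\qquad \psi|_{\partial\cO}=\tilde\phi\,e_n .
\]
The classical estimates \cite[Chapter~I, \S2]{Tem}, interpolated between integer orders, give
\begin{equation}\label{stokes}
\|\psi\|_{H^{2+s}}+\|\nabla q\|_{H^s}\le C\big(\|F\|_{H^s}+|\phi|_{s+3/2}\big),\qquad s\in\{0,\tfrac12\}.
\end{equation}
When $F=0$ we write $\psi=L\phi$. Then $[\phi,L\phi]\in\bV$ and
\begin{equation}\label{lift}
\|L\phi\|_{H^1}\le C|\phi|_{1/2},\qquad \|L\phi\|\le C\|\phi\| .
\end{equation}
The first bound is the energy estimate. For the second, let $(z,r)$ solve the Stokes problem with force $L\phi$, zero boundary values and $\int_\cO r=0$. Green's formula and \eqref{stokes} give
\[
\|L\phi\|^2=\int_\Omega(r-\partial_nz^n)\,\overline\phi\le C\|L\phi\|\,\|\phi\| .
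\]

Thus $L$ extends to mean-zero functions in $L^2(\Omega)$. For $[w,v,u]\in\bH$, the field $u-Lv$ is solenoidal with zero normal trace, so it is an $L^2$ limit of solenoidal test fields. Approximating $v$ by elements of $V$ now proves that $V\times\bV$ is dense in $\bH$.

\begin{lemma}\label{l:split}
Let $v\in V$ and $k\ge1$. Then $v=v^\flat+v^\sharp$ with $v^\flat,v^\sharp\in V$ and
\[
|v^\flat|_t\le Ck^{t-s}|v|_s,\qquad |v^\sharp|_s\le Ck^{s-t}|v|_t\qquad(0\le s\le t\le2).
\]
\end{lemma}

\begin{proof}
Let $\Pi_k$ be the spectral projection of $\Lambda$ on $[0,k]$. Fix $\theta\in C_c^\infty(\Omega)$ with integral one. The number $c_k=\int_\Omega(v-\Pi_kv)$ satisfies $|c_k|\le Ck^{-t}|v|_t$ for $0\le t\le2$. Take $v^\flat=\Pi_kv+c_k\theta$ and use \eqref{scale}.
\end{proof}

\subsection{The resolvent decays along the imaginary axis}

Set $a=\frac12$ if $\gamma=0$, and $a=\alpha$ if $\gamma>0$.

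\begin{proposition}\label{p:res}
The imaginary axis lies in the resolvent set of $\cA$, and
\[
\|(i\beta-\cA)^{-1}\|\le C(1+|\beta|)^{-a},\qquad\beta\in\R .
\]
\end{proposition}

\begin{proof}
Let $Z=[w,v,u]\in\cD(\cA)$ and $Z^*=(i\beta-\cA)Z=[w^*,v^*,u^*]$. Then $v=i\beta w-w^*$ and, for $[\phi,\psi]\in\bV$,
\begin{equation}\label{static}
i\beta\big[(v,\phi)+(u,\psi)\big]+(\Delta w,\Delta\phi)+\gamma(A_D^\alpha v,\phi)+(\nabla u,\nabla\psi)=(v^*,\phi)+(u^*,\psi).
\end{equation}
Put $D^2=\|Z^*\|_\bH\|Z\|_\bH$. By \eqref{diss}, \eqref{scale}, and the Poincar\'e and trace inequalities,
\[
\|u\|_{H^1}+|v|_a\le CD .
\]
If $|\beta|\le1$, the test pair $[w,Lw]$ gives $\|\Delta w\|\le C(D+\|Z^*\|_\bH)$. Hence $\|Z\|_\bH\le C\|Z^*\|_\bH$.

Let $|\beta|\ge1$, and split $v$ at the level $k=|\beta|^{1/2}$. We use the test pair $[\phi,\psi]=[v^\flat,u-Lv^\sharp]\in\bV$. By Lemma~\ref{l:split} and \eqref{lift},
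\begin{gather*}
\|\phi-v\|+\|\psi-u\|\le Ck^{-a}D,\qquad \|\Delta\phi\|\le Ck^{2-a}D,\\
|\phi|_a+\|\nabla\psi\|\le CD,\qquad \|\phi\|+\|\psi\|\le C\|Z\|_\bH .
\end{gather*}
Dividing \eqref{static} by $i\beta$, we obtain
\[
\|v\|^2+\|u\|^2\le Ck^{-a}D\|Z\|_\bH+Ck^{-2}D^2 .
\]
Next take the imaginary part of \eqref{static} with the test pair $[v,u]$. Since $(\Delta w,\Delta v)=-i\beta\|\Delta w\|^2-(\Delta w,\Delta w^*)$, this gives
\[
\|\Delta w\|^2\le\|v\|^2+\|u\|^2+k^{-2}D^2 .
\]
Together these yield $\|Z\|_\bH^2\le Ck^{-2a}D^2$, that is, $\|Z\|_\bH\le C|\beta|^{-a}\|Z^*\|_\bH$.

The same lower bounds hold for the adjoint $\cJ(-i\beta-\cA)\cJ$. Therefore $i\beta-\cA$ is also onto.
\end{proof}

\subsection{A cavity of revolution has weakly damped eigenvalues}

In this subsection the assumptions are those of Theorem~\ref{t:lower}, and $R$ is the radius of $\Omega$. Let $\mathsf R_\theta$ be the rotation by $\theta$ about the axis, and let $\Theta(x)=e_3\times x$. A scalar function $v$, or a vector field $u$, has \emph{order $m$} if
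\[
v(\mathsf R_\theta x)=e^{im\theta}v(x),\qquad\text{respectively}\qquad u(\mathsf R_\theta x)=e^{im\theta}\mathsf R_\theta u(x).
\]
Differentiating in $\theta$ gives $\Theta\cdot\nabla v=imv$ and $(\Theta\cdot\nabla)u=imu+e_3\times u$. So every $H^1$ field of order $m\ge2$ satisfies
\begin{equation}\label{point}
m|u|\le C|\nabla u|\quad\text{a.e.\ in }\cO .
\end{equation}

\begin{proposition}\label{p:eig}
There are $M,C>0$ such that, for each large $m$, the operator $\cA$ has an eigenvector of order $m$ whose eigenvalue satisfies
\[
-Mm\le\re\lambda_m\le0,\qquad|\lambda_m|\le Cm^2 .
\]
\end{proposition}

\begin{proof}
1. (\emph{The plate alone}) By separation of variables, the eigenvalues $k$ of $\Lambda$ on functions of order $m$ are the positive roots of
\[
J_m(kR)I_{m+1}(kR)+J_{m+1}(kR)I_m(kR)=0 ,
\]
with the usual Bessel functions. The functions $I_m$ are positive, and the positive zeros $j_{m,s}$ of $J_m$ interlace with those of $J_{m+1}$. Hence $kR$ lies in one of the intervals $(j_{m,s},j_{m+1,s})$, $s\ge1$. The first interval contains a root, since the left side changes sign there.

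For fixed $s$ one has $j_{m,s}=m+c_sm^{1/3}+O(m^{-1/3})$, with $0<c_1<c_2$; see \cite[\S10.21]{NIST}. Put $\beta_m=(j_{m,1}/R)^2$ and $C_0=3/R^2$. For large $m$, every eigenvalue satisfies $k\ge m/R$ and
\begin{equation}\label{gap}
\text{either}\quad 0<k^2-\beta_m\le C_0m\qquad\text{or}\quad k^2-\beta_m\ge c\,m^{4/3},
\end{equation}
and the first case occurs.

\smallskip\noindent
2. (\emph{Elimination of the fluid}) Let $M>C_0$, let $m$ be large in terms of $M$, and let $|\lambda-i\beta_m|<2Mm$. Then $|\lambda|\le C_0m^2$ and $|\re\lambda|\le2Mm$. By \eqref{point}, the form $\mathfrak b_\lambda(u,\psi)=\lambda(u,\psi)+(\nabla u,\nabla\psi)$ satisfies, on fields of order $m$,
\[
\re\mathfrak b_\lambda(u,u)\ge\tfrac12\|\nabla u\|^2,\qquad|\mathfrak b_\lambda(u,\psi)|\le C\|\nabla u\|\,\|\nabla\psi\| ,
\]
with $C$ independent of $m$ and $M$.

Let $\bV^0_m$ be the space of solenoidal $H_0^1$ fields of order $m$. For $v\in V$ of order $m$, the field $Lv$ has order $m$. The Lax--Milgram lemma gives a unique $L_\lambda v\in Lv+\bV_m^0$ such that $\mathfrak b_\lambda(L_\lambda v,\cdot)$ vanishes on $\bV_m^0$. By \eqref{lift} and \eqref{scale},
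\[
\mathfrak b_\lambda(L_\lambda v,L\phi)=\big(N(\lambda)\Lambda^{1/2}v,\Lambda^{1/2}\phi\big),\qquad\|N(\lambda)\|\le C_1 .
\]
Here $N(\lambda)$ acts on $L^2$ functions of order $m$ and is holomorphic in $\lambda$. The constant $C_1$ is independent of $m$ and $M$. For $0\le s\le1$ set
\[
F_s(\lambda)=I+\lambda^2\Lambda^{-4}+s\lambda\Lambda^{-3/2}N(\lambda)\Lambda^{-3/2}.
\]
Suppose that $F_1(\lambda)y=0$ with $y\neq0$, and put $v=\Lambda^{-2}y$. Then $Z=[v/\lambda,v,L_\lambda v]$ satisfies \eqref{weak}, with $\lambda Z$ in place of $\cA Z$, for all test pairs of order $m$. Different orders are orthogonal for each form in \eqref{weak}. Hence $\cA Z=\lambda Z$.

\smallskip\noindent
3. (\emph{Homotopy}) Fix $M>C_0+C_0C_1R$, and let $|\lambda-i\beta_m|=Mm$. For large $m$, \eqref{gap} gives $|\lambda-ik^2|\ge(M-C_0)m$ for every eigenvalue $k$. Also $|\lambda+ik^2|\ge k^2\ge km/R$. Therefore
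\[
\|\lambda\Lambda(\Lambda^4+\lambda^2)^{-1}\|\le\frac{C_0R}{M-C_0}<\frac1{C_1}.
\]
If $F_s(\lambda)y=0$, then $x=\Lambda^{-3/2}y$ solves $x=-s\lambda\Lambda(\Lambda^4+\lambda^2)^{-1}N(\lambda)x$, so $x=0$. Since $F_s(\lambda)-I$ is compact, $F_s(\lambda)$ is invertible on the circle for all $s\in[0,1]$.

We apply the operator Rouch\'e theorem \cite{GS}. For a continuous family of holomorphic functions of the form identity plus compact, all invertible on a circle, it says that the total multiplicity of the singular points inside is constant. By \eqref{gap}, $F_0$ is singular at some point $ik^2$ inside the circle. So $F_1$ is singular at some $\lambda_m$ inside it. Finally, $\re\lambda_m\le0$ by \eqref{diss}.
\end{proof}

\section{Proof of Theorem~\ref{t:main} (Main result)}

Our goal is \eqref{obs}. Fix a nonempty open set $\omega_0\Subset\omega$. By \cite{FI} (see \cite[Lemma~2.68]{Cor}) there is $\eta\in C^\infty(\overline\cO)$ with
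\[
0<\eta<1\ \text{ in }\cO,\qquad\eta=0\ \text{ on }\partial\cO,\qquad\nabla\eta\ne0\ \text{ on }\overline\cO\setminus\omega_0 .
\]
In particular, $\eta$ is comparable to the distance from $\partial\cO$. Let $\ell\in(0,1]$ be any number such that $\eta<\ell$ on $\overline\cO\setminus\omega$.

In this section, the constants $c$, $C$, $K$, $K'$ may depend on $\cO,\Omega,\gamma,\alpha,\omega_0$ and $\eta$. They do not depend on $\omega$, $\ell$, $T$ or $\beta$. Further dependence is shown by subscripts, and the subscript $\omega$ includes $\ell$. We shall prove that
\begin{equation}\label{goal}
\text{\eqref{obs} holds for all $T>C\ell$ if $\gamma=0$, and for all $T>0$ if $\gamma>0$.}
\end{equation}
This implies the theorem. For general $\omega$ take $\ell=1$. For $\omega=\cO_d$ with $d$ small, keep $\omega_0$ and $\eta$ fixed and take $\ell=Cd$.

We work with the pair of fluid quantities
\[
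\cE Z=[\Delta u,\nabla p]\in L^2(\cO)^{2n},\qquad Z=[w,v,u]\in\cD(\cA).
\]
By \eqref{pressure} and \eqref{stokes}, $u\in H^2(\cO)^n$ and $\|\cE Z\|\le C\|\cA Z\|_\bH$.

\medskip\noindent
\emph{Step 1. (The pair $\cE Z$ controls the state)}
On $\Omega$ the tangential components of $u$ vanish, so $\dv u=0$ gives $\partial_nu^n=0$ there. Thus $\partial_\nu u\cdot\overline u=0$ on $\partial\cO$, and $\|\nabla u\|^2=-(\Delta u,u)$. Poincar\'e's inequality yields $\|u\|_{H^1}\le C\|\Delta u\|$.

The conditions $u_{\rm tan}=0$ and $\dv u=0$ on $\partial\cO$ are elliptic for the vector Laplacian: they imply $\|u\|_{H^2}\le C(\|\Delta u\|+\|u\|_{H^1})$; see \cite[Chapter~5, \S9]{Tay}. Using also \eqref{pressure}, the trace theorem for $u$, and the normal trace theorem for $\dot u$, we get
\begin{equation}\label{E1}
\|u\|_{H^2}+\|\dot u\|+|v|_{3/2}+|\dot v|_{-1/2}\le C\|\cE Z\| .
\end{equation}
Now test \eqref{weak} with $[\phi,L\phi]$. By \eqref{scale}, $|(A_D^\alpha v,\phi)|\le C|v|_{3/2}|\phi|_{1/2}$. So \eqref{lift} and \eqref{E1} give
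\begin{equation}\label{E2}
|(\Delta w,\Delta\phi)|\le C\|\cE Z\|\,|\phi|_{1/2},\qquad\phi\in V .
\end{equation}
Taking $\phi=w$, we conclude that
\begin{equation}\label{E3}
\|Z\|_\bH\le C\|\cE Z\| .
\end{equation}

\medskip\noindent
\emph{Step 2. (No concentration in thin boundary layers)}
We claim that, for $Z\in\cD(\cA^2)$ and $0<\delta\le c$,
\begin{equation}\label{layer}
\|\cE Z\|\le2\|\cE Z\|_{\{\eta>\delta\}}+C\delta^2\|\cE\cA Z\| .
\end{equation}
For $k\ge1$ put $B_k=k^{1/2}\|\cE Z\|+k^{-3/2}\|\cE\cA Z\|$, and split $v$ as in Lemma~\ref{l:split}. The first component of $\cA Z$ is $v$. Hence \eqref{E2}, applied to $\cA Z$ with $\phi=v^\sharp$, gives
\[
\|\Delta v\|^2=(\Delta v,\Delta v^\flat)+(\Delta v,\Delta v^\sharp)\le C|v|_2\big(k^{1/2}|v|_{3/2}+k^{-3/2}\|\cE\cA Z\|\big).
\]
By \eqref{E1}, it follows that $|v|_2\le CB_k$. Applying \eqref{E1} to $Z$ and to $\cA Z$, we also have
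\[
\|\dot u\|_{H^{1/2}}\le C\|\dot u\|^{3/4}\|\dot u\|_{H^2}^{1/4}\le CB_k .
\]
So \eqref{stokes} with $s=\frac12$ gives $\|\cE Z\|_{H^{1/2}}\le CB_k$.

Hardy's inequality $\|\eta^{-1/4}y\|\le C\|y\|_{H^{1/4}}$ holds for all $y\in H^{1/4}(\cO)$; see \cite[Chapter~1, \S11]{LM}. With interpolation and Young's inequality, it yields
\[
\|\cE Z\|_{\{\eta\le\delta\}}\le C\delta^{1/4}\|\cE Z\|^{1/2}\|\cE Z\|_{H^{1/2}}^{1/2}\le\tfrac14\|\cE Z\|+C\delta^{1/2}B_k .
\]
Choose $k=c/\delta$, with $c$ so small that $Cc^{1/2}\le\frac14$. This proves \eqref{layer}.

\medskip\noindent
\emph{Step 3. (An interior Carleman estimate)}
For $\kappa\ge2$ and $\tau\ge\kappa^2$ define
\[
G(r)=\frac\tau\kappa\,(e^{\kappa r}-1)+e^{-\tau r/\kappa},\qquad0\le r\le1 .
\]
The last term is bounded, but it makes $G''$ of size $\tau^2$ when $r$ is of size $1/\tau$. This will allow us to cut off near $\partial\cO$ without losing a power of $\tau$. Direct differentiation shows that
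\begin{equation}\label{G}
\frac\tau2e^{\kappa r}\le G'\le\frac{G''}\kappa,\qquad G''\le\frac8\kappa G'^2,\qquad
|G'''|\le\frac\tau\kappa G'',\qquad|G''''|\le\frac{\tau^2}{\kappa^2}G'' .
\end{equation}
Put $\Phi=G(\eta)$, $\mu=G'(\eta)$ and $q=G''(\eta)$. Let $\beta\in\R$, $y\in C_c^\infty(\cO\setminus\overline{\omega_0})$ and $z=e^\Phi y$. Then $e^\Phi(i\beta-\Delta)y=P_+z+P_-z$, where
\[
P_+=-\Delta-|\nabla\Phi|^2,\qquad P_-=i\beta+2\nabla\Phi\cdot\nabla+\Delta\Phi .
\]
These operators are symmetric and skew-symmetric respectively, and their commutator does not involve $\beta$. Integration by parts gives
\[
2\re(P_+z,P_-z)=\int_\cO4\,\nabla^2\Phi(\nabla z,\nabla\overline z)+\big(4\,\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|z|^2 .
\]

Until $\kappa$ is fixed, constants are independent of it. We have $\nabla^2\Phi=q\,\nabla\eta\otimes\nabla\eta+\mu\nabla^2\eta$. By \eqref{G}, $\mu\le q/\kappa$ and $|\Delta^2\Phi|+|\Delta q|\le C\kappa^{-2}q\mu^2$. Since $|\nabla\eta|\ge c$ on the support of $z$, we find
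\[
2\re(P_+z,P_-z)\ge\Big(c-\frac C\kappa\Big)\int_\cO q\mu^2|z|^2-\frac C\kappa\int_\cO q|\nabla z|^2 .
\]
Moreover, since $q\le4\mu^2$,
\[
\int_\cO q|\nabla z|^2=\re(P_+z,qz)+\int_\cO\big(\tfrac12\Delta q+q|\nabla\Phi|^2\big)|z|^2\le\|P_+z\|^2+C\int_\cO q\mu^2|z|^2 .
\]
Fix $\kappa$ large. The last two displays then give $\int q\mu^2|z|^2\le C\|P_+z+P_-z\|^2$. As $\mu\ge\tau/2$,
\begin{equation}\label{carl0}
\tau\|q^{1/2}e^\Phi y\|\le C\|e^\Phi(i\beta-\Delta)y\| .
\end{equation}
By density, this holds for all $y\in H^2$ with compact support in $\cO\setminus\overline{\omega_0}$.

\medskip\noindent
\emph{Step 4. (Removal of the support condition)}
Define the weight
\[
W_\tau=\tau^{-1}G''(r)^{1/2}e^{G(r)},\qquad r=\min(\eta,\ell).
\]
From the formula for $G$,
\begin{equation}\label{W}
c\,e^{\tau r/2}\le W_\tau\le Ce^{C\tau r},\qquad e^{G(r)}\le\tau^{1/2}W_\tau,\qquad W_\tau\le CW_{\tau+1}.
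\end{equation}
Choose $\zeta_1\in C^\infty(\overline\cO;[0,1])$ equal to $1$ near $\overline\cO\setminus\omega$ and to $0$ near $\overline{\omega_0}\cup\{\eta\ge\ell\}$. Let $\omega'\Subset\omega$ be an open set containing the support of $1-\zeta_1$.

We claim that there is $\tau_\omega\ge\kappa^2$ with the following property. If $\tau\ge\tau_\omega$, $\beta\in\R$, and $y,F\in L^2(\cO)$ satisfy $(i\beta-\Delta)y=F$, then
\begin{equation}\label{carl}
\|W_\tau y\|\le C\tau^{-3/2}\|W_\tau F\|+C\|y\|+C_\omega e^{C\ell\tau}\|y\|_{\omega'} .
\end{equation}
No boundary condition is imposed on $y$.

Take $\tau_\omega$ so large that $\zeta_1=1$ on $\{\tau_\omega\eta\le3\}$. Put $\zeta=\zeta_0(\tau\eta)\zeta_1$, where $\zeta_0\in C^\infty(\R;[0,1])$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. By interior regularity, \eqref{carl0} applies to $\zeta y$. Since $r=\eta$ on the support of $\zeta$, it gives, with \eqref{W},
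\begin{equation}\label{cut}
\tau^2\|W_\tau\zeta y\|\le C\tau^{1/2}\|W_\tau F\|+C\|e^\Phi(2\nabla\zeta\cdot\nabla y+y\Delta\zeta)\| .
\end{equation}
For a real test function $\vartheta$, multiply the equation by $\vartheta^2\overline y$ and take real parts. This gives, uniformly in $\beta$,
\[
\|\vartheta\nabla y\|^2\le4\|y\nabla\vartheta\|^2+2\|\vartheta F\|\,\|\vartheta y\| .
\]

We use this to bound the last norm in \eqref{cut}. On $\{1\le\tau\eta\le2\}$ we have $\Phi\le C$. Taking $\vartheta$ equal to $1$ on this set, with $|\nabla\vartheta|\le C\tau$, we see that it contributes at most $C(\tau^2\|y\|+\|F\|)$. Taking $\vartheta\in C_c^\infty(\omega')$, we see that the support of $\nabla\zeta_1$ contributes at most
\[
C_\omega e^{C\ell\tau}\big(\|y\|_{\omega'}+\|F\|^{1/2}\|y\|_{\omega'}^{1/2}\big)\le\|F\|+C_\omega e^{2C\ell\tau}\|y\|_{\omega'} .
\]
Finally, \eqref{W} gives $\|F\|\le C\|W_\tau F\|$ and $\|W_\tau(1-\zeta)y\|\le C\|y\|+Ce^{C\ell\tau}\|y\|_{\omega'}$. Dividing \eqref{cut} by $\tau^2$, we obtain \eqref{carl}.

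\medskip\noindent
\emph{Step 5. (Observation of the static fluid-structure system)}
Let $Z\in\cD(\cA^2)$ and $Z^*=(i\beta-\cA)Z$, with fluid components $u$ and $u^*$. By \eqref{pressure}, $u^*=i\beta u-\Delta u+\nabla p$. Since $p$ is harmonic,
\[
(i\beta-\Delta)\Delta u=\Delta u^*,\qquad\Delta\nabla p=0 .
\]
Apply \eqref{carl} to the components of $\Delta u$, and, with $\beta=0$, to those of $\nabla p$:
\begin{equation}\label{both}
\|W_\tau\cE Z\|\le C\tau^{-3/2}\|W_\tau\cE Z^*\|+C\|\cE Z\|+C_\omega e^{C\ell\tau}\|\cE Z\|_{\omega'} .
\end{equation}

On $\omega'$ the harmonic field $\nabla p=\Delta u-\dot u$ equals its convolution with a radial mollifier of small support. Moving $\Delta$ onto the mollifier, and then using $\Delta u=\nabla p+\dot u$, we get
\[
\|\cE Z\|_{\omega'}\le C_\omega(\|u\|_\omega+\|\dot u\|_\omega)\le C_\omega\big((1+|\beta|)\|u\|_\omega+\|u^*\|_\omega\big).
\]

To absorb the middle term of \eqref{both}, use \eqref{layer} with $\delta=N/\tau$, where $N\ge1$. If $\delta\le\min(c,\ell)$, then \eqref{W} and $\cA Z=i\beta Z-Z^*$ give
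\[
\|\cE Z\|\le C\Big(e^{-N/2}+\frac{N^2|\beta|}{\tau^2}\Big)\|W_\tau\cE Z\|+\frac{CN^2}{\tau^2}\|W_\tau\cE Z^*\| .
\]
First fix $N$ large, and then require $\tau\ge K|\beta|^{1/2}$ with $K$ large. Neither choice depends on $\omega$ or $\ell$. The first term on the right is then absorbed in \eqref{both}. The condition on $\delta$ is met by enlarging $\tau_\omega$, and $1+|\beta|\le C_\omega e^{\ell\tau}$. We conclude that, for all $\tau\ge K|\beta|^{1/2}+\tau_\omega$,
\begin{equation}\label{onestep}
\|W_\tau\cE Z\|\le C\tau^{-3/2}\|W_{\tau+1}\cE Z^*\|+C_\omega e^{C\ell\tau}\big(\|u\|_\omega+\|u^*\|_\omega\big).
\end{equation}

\medskip\noindent
\emph{Step 6. (Iteration on the derivatives of a time cutoff)}
Let $T>0$ and $X\in\bH$, and denote the integral in \eqref{obs} by $\mathcal I^2$. Choose a real function $\chi\in C_c^\infty(0,T/2)$ of Gevrey order $5/4$:
\begin{equation}\label{chi}
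\int\chi^2\,dt=1,\qquad|\chi^{(j)}|\le C_T^{j+1}(j!)^{5/4}\quad(j\ge0).
\end{equation}
For $\beta\in\R$ put
\[
Z_j=Z_j(\beta)=\int\chi^{(j)}(t)e^{-i\beta t}e^{t\cA}X\,dt ,
\]
and let $u_j$ be its fluid component. These states lie in the domain of every power of $\cA$, and integration by parts gives $(i\beta-\cA)Z_j=Z_{j+1}$. By \eqref{chi}, $\|u_j\|_\omega\le C_T^{j+1}(j!)^{5/4}\mathcal I$.

Let $\tau_j=K|\beta|^{1/2}+\tau_\omega+j$ and $M_j=\|W_{\tau_j}\cE Z_j\|$. Since $\tau_j\ge j+1$, estimate \eqref{onestep} gives
\[
M_j\le\frac{C}{(j+1)^{3/2}}\,M_{j+1}+C_{\omega,T}^{j+1}\,(j!)^{5/4}\,e^{K'\ell|\beta|^{1/2}}\,\mathcal I .
\]
After $m$ iterations,
\[
M_0\le\frac{C^m}{(m!)^{3/2}}\,M_m+e^{K'\ell|\beta|^{1/2}}\,\mathcal I\sum_{j\ge0}\frac{C_{\omega,T}^{j+1}}{(j!)^{1/4}} .
\]
The series converges. Also
\[
M_m\le Ce^{C\tau_m}\|\cA Z_m\|_\bH\le C_{\omega,T,\beta}^{m+1}(m!)^{5/4}\|X\|_\bH ,
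\]
so for fixed $\beta$ the first term tends to zero as $m\to\infty$. By \eqref{E3} and \eqref{W}, we have proved
\begin{equation}\label{weakobs}
\|Z_0(\beta)\|_\bH\le C_{\omega,T}\,e^{K'\ell|\beta|^{1/2}}\,\mathcal I\qquad\text{for all }\beta\in\R .
\end{equation}

\medskip\noindent
\emph{Step 7. (Return to the time domain)}
The smoothing of the semigroup compensates for the growth in \eqref{weakobs}. By Proposition~\ref{p:res}, a Neumann series and contractivity, the resolvent is bounded on and to the right of the curve
\[
\Gamma=\{-c(1+|\beta|)^a+i\beta:\ \beta\in\R\}
\]
for some $c>0$. Shifting the contour in the Laplace inversion formula gives
\[
\frac{d^m}{dt^m}e^{t\cA}=\frac1{2\pi i}\int_\Gamma\lambda^me^{\lambda t}(\lambda-\cA)^{-1}d\lambda,\qquad t>0,\ m\ge0 .
\]
For $b>0$ we have $|\lambda|^m\le(2m)!\,b^{-2m}e^{b|\lambda|^{1/2}}$. Hence
\begin{equation}\label{gevrey}
\Big\|\frac{d^m}{dt^m}e^{t\cA}\Big\|\le C_{T,b}\,(2m)!\,b^{-2m},\qquad t\ge T/2 .
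\end{equation}
If $a>\frac12$, this holds for every $b>0$. If $a=\frac12$, it holds for $b=c'T$, where $c'>0$ depends only on $\Gamma$.

Set $Q(t)=\chi(t)e^{(T-t)\cA}$, extended by zero to $\R$. By \eqref{chi}, the derivatives of $\chi$ also obey the bound in \eqref{gevrey}. Leibniz' rule and $\binom mj\le\binom{2m}{2j}$ give $\|Q^{(m)}\|\le C_{T,b}(m+1)(2m)!\,b^{-2m}$. So $\widehat Q(\beta)=\int e^{-i\beta t}Q(t)\,dt$ satisfies
\[
|\beta|^m\|\widehat Q(\beta)\|\le C_{T,b}\,(m+1)(2m)!\,b^{-2m}.
\]
Multiplying by $(b/2)^{2m}/(2m)!$ and summing over $m$, we get
\[
\|\widehat Q(\beta)\|\le C_{T,b}\,e^{-b|\beta|^{1/2}/2}.
\]

Since $\int\chi^2=1$, Fourier inversion for $Q$ yields
\[
e^{T\cA}X=\int Q(t)\,\chi(t)e^{t\cA}X\,dt=\frac1{2\pi}\int_\R\widehat Q(-\beta)Z_0(\beta)\,d\beta .
\]
By \eqref{weakobs}, we obtain $\|e^{T\cA}X\|_\bH\le C_{\omega,T,b}\,\mathcal I$ whenever $b>2K'\ell$. If $\gamma>0$, such a $b$ is available for every $T>0$. If $\gamma=0$, it is available for $T>2K'\ell/c'$. This proves \eqref{goal}, and with it Theorem~\ref{t:main}. \qed

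\section{Proof of Theorem~\ref{t:lower} (Positive minimal time)}

We test \eqref{obs} on the eigenvectors of Proposition~\ref{p:eig}. We may assume that $d=\dist(\omega,\Omega)>0$. Let $Z=[w,v,u]$ be an eigenvector of order $m$, with $\|Z\|_\bH=1$ and eigenvalue $\lambda=\lambda_m$. By \eqref{diss}, $\|\nabla u\|^2=-\re\lambda\le Mm$. Here $C$ depends only on $\cO$ and $\Omega$.

\medskip\noindent
\emph{Step 1. (Decay away from the plate)}
Mollify $(\dist(x,\Omega)-d/4)_+$ with a radial kernel of radius $d/8$. The result is a smooth, rotation invariant function $\varphi\ge0$ with
\[
|\nabla\varphi|\le1,\qquad\varphi=0\ \text{ near }\overline\Omega,\qquad\varphi\ge d/2\ \text{ on }\omega .
\]
For $0<\epsilon<1$ put $\varrho=e^{2\epsilon m\varphi}$ and
\[
\psi=(\varrho-1)u+2i\epsilon\varrho\,(u\cdot\nabla\varphi)\,\Theta .
\]
The scalar $g=\varrho\,u\cdot\nabla\varphi$ has order $m$, so $\dv(g\Theta)=img$. Hence $\dv\psi=2\epsilon mg-2\epsilon mg=0$. The field $\psi$ vanishes near $\overline\Omega$, and it vanishes on $S$ because $u$ does. Thus $[0,\psi]\in\bV$, and \eqref{weak} gives
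\begin{equation}\label{agmon}
\lambda(u,\psi)+(\nabla u,\nabla\psi)=0 .
\end{equation}
By \eqref{point},
\[
|\psi-(\varrho-1)u|\le C\epsilon\varrho|u|,\qquad|\nabla\psi-(\varrho-1)\nabla u|\le\Big(C\epsilon+\frac{C_\varphi}m\Big)\varrho|\nabla u| .
\]
Take the real part of \eqref{agmon}. Using $|\re\lambda|\le Mm$, $|\lambda|\le Cm^2$ and \eqref{point} again, we find
\[
\int_\cO(\varrho-1)|\nabla u|^2\le\Big(C\epsilon+\frac{C_\varphi}m\Big)\int_\cO\varrho|\nabla u|^2 .
\]
Fix $\epsilon$ with $C\epsilon\le\frac14$. This choice does not depend on $\omega$. For large $m$ we get $\int_\cO\varrho|\nabla u|^2\le2\|\nabla u\|^2\le2Mm$. By \eqref{point},
\begin{equation}\label{small}
\|u\|_\omega^2\le Ce^{-\epsilon md}.
\end{equation}

\medskip\noindent
\emph{Step 2. (Conclusion)}
Suppose that \eqref{model} is null controllable in time $T$. Apply \eqref{obs} to $X=Z$, for which $e^{t\cA}Z=e^{\lambda t}Z$. By \eqref{small},
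\[
e^{-2MmT}\le C_{\omega,T}\,e^{-\epsilon md}\qquad\text{for all large }m .
\]
Letting $m\to\infty$ gives $T\ge\epsilon d/(2M)$, which is the asserted bound. The two-sided estimate follows from $\dist(\cO_d,\Omega)\ge d$ and Theorem~\ref{t:main}(i). \qed

\end{document}
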